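\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A local nonexistence theorem for the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sharp nonexistence bound in Gamow's liquid drop model does not require global minimality. A drop of any volume \(A\) whose energy cannot be lowered by relocating at most \(8\) units of volume is a ball with \(A\leq A_c\approx3.512\). A drop that minimizes the energy only within its own \(r\)-neighborhood, \(r\geq5\), is a ball with \(A<A_c+9/(4r)\). For large \(r\), the same follows from minimality in a single ball of radius \(r\) about an outermost point. The proofs combine localized slicing arguments and a Fekete point construction with the capacitary inequality of Chodosh--Gianocca.
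\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Theorem}
In Gamow's model \cite{Gamow}, a nucleus is a measurable set \(\Omega\subset\R^3\) with energy
\begin{equation*}
\cE(\Omega)=P(\Omega)+D(\Omega),\qquad
D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{\abs{x-y}},
\end{equation*}
where \(P\) is De Giorgi's perimeter. Let \(E(A)\) be the infimum of \(\cE\) over sets of volume \(A\). One ball has the same energy as two infinitely distant balls of half its volume precisely when its volume is
\begin{equation*}
A_c=5\cdot\frac{2^{1/3}-1}{1-2^{-2/3}}\approx3.512.
\end{equation*}

We ask how large a drop can be if it only has to resist rearrangements of a fixed size, independent of \(A\). Sets are identified up to null sets, and we write
\begin{gather*}
\spt\Omega=\{x:\abs{\Omega\cap B_\rho(x)}>0\text{ for all }\rho>0\},\\
N_r(\Omega)=\{x:\operatorname{dist}(x,\spt\Omega)\leq r\}.
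\end{gather*}
A point \(x_0\in\spt\Omega\) is called \emph{outermost} if it lies on the boundary of a closed half-space containing \(\spt\Omega\). Every bounded set of positive volume has such points. Our result is

\begin{theorem}\label{thm:main}
Let \(\Omega\subset\R^3\) have finite perimeter and volume \(A\in(0,\infty)\). Assume that \(\cE(\Omega)\leq\cE(F)\) for all sets \(F\) of volume \(A\) in one of the following three classes:
\begin{enumerate}
\item[(a)] the sets with \(\abs{\Omega\setminus F}\leq8\);
\item[(b)] the sets with \(F\subset N_r(\Omega)\), for a given \(r\geq5\);
\item[(c)] the sets with \(F\triangle\Omega\subset B_r(x_0)\), for a given \(r\geq10^7\) and a given outermost point \(x_0\).
\end{enumerate}
Then \(\Omega\) is a ball. In case \textup{(a)} we have \(A\leq A_c\), and in cases \textup{(b)} and \textup{(c)}
\begin{equation}\label{eq:main}
A<A_c+\frac{9}{4r}<4.
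\end{equation}
\end{theorem}
\begin{remark}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The bound on \(A\) in case (a) is optimal, and so is the order \(1/r\) in case (b); see Remark~\ref{rem:sharp}.
\end{remark}

That \(E(A)\) is not attained for large \(A\) is due to Kn\"upfer--Muratov \cite{KM} and Lu--Otto \cite{LO}. Frank--Killip--Nam \cite{FKN} showed that attainment forces \(A\leq8\), and Schulz \cite{Schulz} lowered this to \(A<7.5\). Chodosh--Gianocca \cite[Theorem~1.1]{CG}, following earlier work of Chodosh--Ruohoniemi \cite{CR}, then settled the global problem: balls are the unique minimizers for \(A\leq A_c\), and there is no minimizer for \(A>A_c\). Their theorem has been extended to other Riesz kernels \cite{DLriesz} and to fractional perimeters \cite{DLfrac}, and made quantitative near \(A_c\) \cite{GZ}. Global minimizers for a Coulomb kernel truncated at a large radius were studied in \cite[Section~4.1]{KMN}.

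A global minimizer satisfies (a), and it satisfies (b) for every \(r\). Thus Theorem~\ref{thm:main} strengthens the nonexistence theorems of \cite{FKN,Schulz,CG}. Their proofs send a macroscopic part of the drop to infinity, which for a large drop is not allowed in any of our classes. We rely on \cite{CG} for a lower bound on the energy of stationary sets and, in case (a), for the range \(A\leq8\). The new ingredients are upper bounds obtained from local competitors alone, and a localization argument for case (c).

Some lower bound on the size of the perturbations is necessary, since the ball is a local minimizer in \(L^1\) up to the Bohr--Wheeler volume \(10\) \cite{BW,BC}. Stationary sets of arbitrarily large volume that are not balls exist as well \cite{RW}. The strongest statement one could hope for is that minimality under arbitrarily small perturbations already forces a ball with \(A\leq10\). We do not prove this, and we do not claim that the sizes \(8\), \(5\) and \(10^7\) are optimal.

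Section~\ref{sec:slicing} adapts the slicing argument to a finite separation. Section~\ref{sec:cap} contains the lower bounds on the energy and Section~\ref{sec:upper} the upper bounds. They are compared in Section~\ref{sec:proof}, where we also reduce case (c) to case (b).

\section{Averaged Slicing at Finite Distance}\label{sec:slicing}
We say that \(\Omega\) satisfies (a), (b) or (c) if it is minimal in the corresponding class. Let \(v_F(x)=\int_F\abs{x-y}^{-1}dy\) and \(\kappa=(36\pi)^{1/3}\). A ball of volume \(m\) has perimeter \(\beta(m)=\kappa m^{2/3}\) and energy \(m\,e(m)\), where
\begin{equation*}
e(m)=\kappa m^{-1/3}\Bigl(1+\frac m5\Bigr).
\end{equation*}
The function \(e\) is convex on \((0,10]\) and has its minimum at \(5/2\).

For a set \(F\) of finite volume and perimeter, \(\nu\in\Sph^2\) and \(t\in\R\), put
\begin{gather*}
F^\pm_{\nu,t}=F\cap\{\pm(x\cdot\nu-t)>0\},\qquad
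\sigma_{\nu,t}(F)=\cH^2\bigl(F^{(1)}\cap\{x\cdot\nu=t\}\bigr),\\
g_{\nu,t}(F)=\cE(F^+_{\nu,t})+\cE(F^-_{\nu,t})-\cE(F),
\end{gather*}
where \(F^{(1)}\) is the set of points of density one. For a.e.\ \(t\), the cut increases the total perimeter by \(2\sigma_{\nu,t}(F)\). The quantity \(g_{\nu,t}\) is the cutting deficit of \cite{Schulz}.

\begin{proposition}[Frank--Killip--Nam \cite{FKN}]\label{prop:FKN}
For every such \(F\),
\begin{equation*}
\fint_{\Sph^2}\int_\R g_{\nu,t}(F)\,dt\,d\nu=2\abs F-\frac{\abs F^2}{4}.
\end{equation*}
\end{proposition}
\begin{proof}
The perimeter terms contribute \(2\int\sigma_{\nu,t}(F)\,dt=2\abs F\). A pair \((x,y)\in F\times F\) lies in \(F^+_{\nu,t}\times F^-_{\nu,t}\) for \(t\) in an interval of length \(((x-y)\cdot\nu)_+\). The spherical mean of this length is \(\abs{x-y}/4\).
\end{proof}

If the two halves are moved apart only by a fixed distance, one no longer obtains a bound on the volume. One obtains instead a bound on the long-range part of the Coulomb energy. To state it, let
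\begin{equation*}
\varphi(d)=\begin{cases}\frac14-\frac d{64},&0\leq d\leq8,\\[1mm] \frac1d,&d\geq8.\end{cases}
\end{equation*}
By Newton's theorem, \(\varphi(d)\) is the mean of \(\abs{x-y}^{-1}\) when \(x\) and \(y\) are uniformly distributed on two spheres of radius \(4\) whose centers have distance \(d\).

\begin{lemma}\label{lem:shift}
If \(\Omega\) satisfies \textup{(b)}, then
\begin{equation*}
\iint_{\Omega\times\Omega}\varphi(\abs{x-y})\,dx\,dy\leq\frac{11}{5}A.
\end{equation*}
\end{lemma}
\begin{proof}
The set \((\Omega^+_{\nu,t}+5\nu)\cup(\Omega^-_{\nu,t}-5\nu)\) has volume \(A\) and lies in \(N_5(\Omega)\). Hence, for a.e.\ \(t\),
\begin{equation*}
\iint_{\Omega^+_{\nu,t}\times\Omega^-_{\nu,t}}\Bigl(\frac1{\abs{x-y}}-\frac1{\abs{x-y+10\nu}}\Bigr)dx\,dy\leq2\sigma_{\nu,t}(\Omega).
\end{equation*}
Integrating as in Proposition~\ref{prop:FKN} gives \(\iint_{\Omega\times\Omega}k(\abs{x-y})\,dx\,dy\leq2A\), where
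\begin{equation}\label{eq:k}
k(d)=\frac12\int_0^1u\Bigl(1-\frac{d}{\sqrt{d^2+20ud+100}}\Bigr)du.
\end{equation}
It remains to check that \(\varphi\leq\frac{11}{10}k\).

Let \(X=d+10\) and \(Y=\sqrt{d^2+100}\geq X/\sqrt2\). The function \((1+2y)/(1+y)^2\) decreases for \(y>0\) and equals \(2\sqrt2-2<5/6\) at \(y=1/\sqrt2\). Evaluating \eqref{eq:k}, we therefore find
\begin{equation*}
k(d)=\frac14-\frac d3\cdot\frac{X+2Y}{(X+Y)^2}\geq\frac14-\frac{5d}{18(d+10)}.
\end{equation*}
For \(d\leq8\) this yields
\begin{equation*}
(d+10)\Bigl(\frac{11}{10}k(d)-\varphi(d)\Bigr)\geq\frac{(d-4)^2}{64}+\frac d{1440}\geq0.
\end{equation*}
For \(8\leq d\leq9\) it yields \(\frac{11}{10}k(d)\geq\frac{99}{760}>\frac18\geq\varphi(d)\). For \(d\geq9\) we bound the square root in \eqref{eq:k} from below by \(d+10u\) and apply Jensen's inequality with the weight \(3u^2\):
\begin{equation*}
\frac{11}{10}k(d)\geq\frac{11}{6}\int_0^1\frac{3u^2}{d+10u}\,du\geq\frac{11}{6d+45}\geq\frac1d.\qedhere
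\end{equation*}
\end{proof}

In case (a) we will cut at equal increments of volume rather than of distance. The cost of such cuts is controlled by

\begin{lemma}\label{lem:sigma}
If \(F\) is bounded, then \(\fint_{\Sph^2}\int_\R\sigma_{\nu,t}(F)^2\,dt\,d\nu\leq D(F)\).
\end{lemma}
\begin{proof}
For \(\eta>0\), Fubini's theorem gives
\begin{equation*}
\frac1{2\eta}\iint_{\abs{t-t'}<\eta}\sigma_{\nu,t}(F)\sigma_{\nu,t'}(F)\,dt\,dt'
=\frac1{2\eta}\iint_{F\times F}\mathbf 1_{\{\abs{(x-y)\cdot\nu}<\eta\}}\,dx\,dy.
\end{equation*}
The spherical mean of the indicator is at most \(\eta/\abs{x-y}\), so the mean of the right-hand side is at most \(D(F)\). Let \(\eta\to0\) and use Fatou's lemma.
\end{proof}

\section{Capacitary Inequalities}\label{sec:cap}
A bounded open set \(\Omega\) with \(C^3\) boundary is called \emph{stationary} if
\begin{equation}\label{eq:EL}
H+v_\Omega=\lambda\quad\text{on }\partial\Omega
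\end{equation}
for a constant \(\lambda\), where \(H\) is the sum of the principal curvatures. Integrating \eqref{eq:EL} against the normal component of \(x\) gives the scaling identity
\begin{equation}\label{eq:virial}
3\lambda\abs\Omega=2P(\Omega)+5D(\Omega).
\end{equation}
We use the following estimate, which is proved by integrating \eqref{eq:EL} against the equilibrium measure.

\begin{proposition}[{Chodosh--Gianocca \cite[Proposition~2.4]{CG}}]\label{prop:CG}
Let \(\Omega\) be a connected stationary set of volume \(A\). Then
\begin{equation*}
\lambda\sqrt{\frac{P(\Omega)}{4\pi}}\geq\Gamma(A):=\begin{cases}A+2,&A\leq6,\\4\sqrt{A-2},&A\geq6.\end{cases}
\end{equation*}
\end{proposition}

Since we cannot move components to infinity, we obtain connectedness from a form of Earnshaw's theorem.

\begin{lemma}\label{lem:regular}
If \(\Omega\) satisfies \textup{(a)} or \textup{(b)}, then it is a connected stationary set.
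\end{lemma}
\begin{proof}
Regularity is standard; compare \cite[Theorem~2.7]{BC}. Suppose that \(F\) differs from \(\Omega\) only in a sufficiently small ball meeting \(\spt\Omega\). Its volume can be restored by a small deformation near one of two fixed points of the reduced boundary \cite[Lemma~17.21 and Example~21.3]{Maggi}. The resulting set belongs to both classes (a) and (b). Since \(\abs{D(F)-D(\Omega)}\leq C(A)\abs{F\triangle\Omega}\), it follows that
\begin{equation*}
P(\Omega)\leq P(F)+\Lambda\abs{F\triangle\Omega},
\end{equation*}
with \(\Lambda\) independent of the ball. By \cite[Chapters~21, 26 and 28]{Maggi}, \(\Omega\) is open with \(C^{1,\alpha}\) boundary and satisfies uniform density estimates. As its volume is finite, it is bounded. In particular it has finitely many components, and their closures are disjoint. All small volume-preserving deformations are admissible, so \eqref{eq:EL} holds weakly. Since \(v_\Omega\in C^{1,\alpha}\), Schauder theory shows that the boundary is \(C^3\).

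Suppose that \(\Omega_1\) is a component and that \(\Omega_2=\Omega\setminus\Omega_1\) is not empty. Put \(\Omega_z=(\Omega_1+z)\cup\Omega_2\) for small \(z\in\R^3\). Then \(P(\Omega_z)=P(\Omega)\), while \(z\mapsto D(\Omega_z)\) is harmonic and has a minimum at \(0\). Thus \(D(\Omega_z)=D(\Omega)\). Small volume-preserving deformations of \(\Omega_z\) are still competitors for \(\Omega\), so \(\Omega_z\) is stationary. By \eqref{eq:virial} it has the same multiplier \(\lambda\). Subtracting the equations \eqref{eq:EL} for \(\Omega_z\) and \(\Omega\), and differentiating in \(z\), we obtain
\begin{equation*}
\nabla v_{\Omega_1}=0\ \text{ on }\partial\Omega_2,\qquad\nabla v_{\Omega_2}=0\ \text{ on }\partial\Omega_1.
\end{equation*}
A point of \(\overline\Omega\) with maximal third coordinate lies on the boundary of one of the two parts. At this point the potential of the other part has strictly negative \(x_3\)-derivative, a contradiction.
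\end{proof}

For \(a,b>0\), the function \(p\mapsto(a-bp)^2p\) is strictly decreasing on \([a/(3b),a/b]\), and
\begin{equation}\label{eq:cubic}
(a-bp)^2p\leq\frac{4a^3}{27b},\qquad 0\leq p\leq\frac ab.
\end{equation}
The next lemma repeats the computation in \cite[Section~3]{CG}.

\begin{lemma}\label{lem:lower}
If \(\Omega\) satisfies \textup{(a)} or \textup{(b)}, then
\begin{equation}\label{eq:CG}
\bigl(2P(\Omega)+5D(\Omega)\bigr)^2P(\Omega)\geq36\pi A^2\,\Gamma(A)^2
\end{equation}
and
\begin{equation}\label{eq:lower}
\frac{\cE(\Omega)}{A}\geq\ell(A):=\kappa\Bigl(\frac{81\,\Gamma(A)^2}{500A}\Bigr)^{1/3}.
\end{equation}
If in addition \(A\leq4\) and \(\cE(\Omega)\leq A\,e(A)\), then \(\Omega\) is a ball.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:CG} follows from Lemma~\ref{lem:regular}, Proposition~\ref{prop:CG} and \eqref{eq:virial}. Writing \(2P+5D=5\cE-3P\) and applying \eqref{eq:cubic} gives \eqref{eq:lower}.

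For the last assertion let \(p=P(\Omega)/\beta(A)\geq1\). Then \(0<5\cE-3P\leq\beta(A)(A+5-3p)\), so \eqref{eq:CG} implies \((A+5-3p)^2p\geq(A+2)^2\). The left-hand side equals \((A+2)^2\) at \(p=1\). It is strictly decreasing on \([1,(A+5)/3]\), because \((A+5)/9\leq1\). Hence \(p=1\), and \(\Omega\) is a ball.
\end{proof}

\section{Control of the Energy by Local Competitors}\label{sec:upper}
We begin with case (a). The competitors are obtained by removing a slab of fixed volume, and we average over its position and direction.

\begin{lemma}\label{lem:slab}
If \(\Omega\) satisfies \textup{(a)} and \(A>8\), then
\begin{equation*}
P(\Omega)+\frac34D(\Omega)\leq e(8/3)\,A.
\end{equation*}
\end{lemma}
\begin{proof}
We use the representative from Lemma~\ref{lem:regular}. Fix \(\nu\) such that no plane orthogonal to \(\nu\) meets \(\partial\Omega\) in a set of positive area. This excludes at most countably many directions. The function \(\sigma(t)=\sigma_{\nu,t}(\Omega)\) is positive on the open interval \(J=\{x\cdot\nu:x\in\Omega\}\). Thus \(a(t)=\int_{-\infty}^t\sigma\) is a bijection from \(J\) onto \((0,A)\). Denote its inverse by \(\tau\), and extend \(\tau\) with period \(A\).

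For \(\theta\in(0,A)\) let
\begin{equation*}
Z_\theta=\bigl\{x:\ x\cdot\nu\in J,\ a(x\cdot\nu)\in(\theta,\theta+8)+A\mathbb Z\bigr\}.
\end{equation*}
This is either one slab or the union of two slabs at opposite ends of \(\Omega\), and \(\abs{\Omega\cap Z_\theta}=8\). For a.e.\ \(\theta\), the set \(G_\theta=\Omega\setminus Z_\theta\) satisfies
\begin{align*}
P(\Omega)-P(G_\theta)&=\cH^2(\partial\Omega\cap Z_\theta)-\sigma(\tau(\theta))-\sigma(\tau(\theta+8)),\\
D(\Omega)-D(G_\theta)&=\int_{\Omega\cap Z_\theta}v_\Omega-D(\Omega\cap Z_\theta)\geq\frac12\int_{\Omega\cap Z_\theta}v_\Omega.
\end{align*}
The union of \(G_\theta\) with three distant balls of volume \(8/3\) belongs to class (a). Letting the distances tend to infinity, we find
\begin{equation*}
\cH^2(\partial\Omega\cap Z_\theta)+\frac12\int_{\Omega\cap Z_\theta}v_\Omega
\leq\sigma(\tau(\theta))+\sigma(\tau(\theta+8))+8e(8/3).
\end{equation*}
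We integrate over \(\theta\in(0,A)\). Each point \(x\) with \(x\cdot\nu\in J\) belongs to \(Z_\theta\) for a set of \(\theta\) of measure \(8\). Moreover, \(\int_0^A\sigma(\tau(\theta))\,d\theta=\int_\R\sigma^2\,dt\). Therefore
\begin{equation*}
8P(\Omega)+8D(\Omega)\leq2\int_\R\sigma_{\nu,t}(\Omega)^2\,dt+8e(8/3)A.
\end{equation*}
Averaging over \(\nu\) and using Lemma~\ref{lem:sigma} completes the proof.
\end{proof}

In case (b) we place balls in the neighborhood of \(\Omega\). For moderate volumes, two balls suffice.

\begin{lemma}\label{lem:two}
If \(\Omega\) satisfies \textup{(b)} and \(A\leq12\), then
\begin{equation*}
\frac{\cE(\Omega)}A\leq e(A/2)+\frac{A}{8r}.
\end{equation*}
\end{lemma}
\begin{proof}
Let \(\rho<r\) be the radius of a ball of volume \(A/2\). By the isodiametric inequality there are \(x,y\in\spt\Omega\) with \(\abs{x-y}\geq2\rho\). Put \(\nu=(x-y)/\abs{x-y}\). The balls of radius \(\rho\) about \(x+(r-\rho)\nu\) and \(y-(r-\rho)\nu\) lie in \(N_r(\Omega)\), and their centers have distance at least \(2r\). They are disjoint, and by Newton's theorem their interaction is at most \((A/2)^2/(2r)\).
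\end{proof}

For large volumes we put the balls at the Fekete points of \(N_4(\Omega)\). Lemma~\ref{lem:shift} bounds their interaction. That they do not overlap follows from a superharmonicity argument of the type used by Dahlberg \cite{Dahlberg}.

\begin{lemma}\label{lem:Fekete}
If \(\Omega\) satisfies \textup{(b)} and \(A\geq12\), then for some \(m\in[3,4]\)
\begin{equation*}
\frac{\cE(\Omega)}A\leq e(m)+\frac{11}{10}\Bigl(1-\frac mA\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let \(n=\lfloor A/3\rfloor\) and \(m=A/n\in[3,4]\). The set \(K=N_4(\Omega)\) is compact by Lemma~\ref{lem:regular}. Let \(\mu\) be its equilibrium measure, that is, the probability measure on \(K\) minimizing
\begin{equation*}
W=\iint\frac{d\mu(x)\,d\mu(y)}{\abs{x-y}}.
\end{equation*}
By Frostman's theorem \cite[Chapter~II]{Landkof}, the potential of \(\mu\) is at most \(W\) everywhere. As a trial measure take the distribution of \(x+4\omega\), where \(x\in\Omega\) and \(\omega\in\Sph^2\) are independent and uniformly distributed. Lemma~\ref{lem:shift} gives
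\begin{equation*}
W\leq\frac1{A^2}\iint_{\Omega\times\Omega}\varphi(\abs{x-y})\,dx\,dy\leq\frac{11}{5A}.
\end{equation*}
Choose \(c_1,\dots,c_n\in K\) minimizing \(\sum_{i<j}\abs{c_i-c_j}^{-1}\). Comparison with \(n\) independent points of law \(\mu\) shows that
\begin{equation}\label{eq:Fekete}
m^2\sum_{i<j}\frac1{\abs{c_i-c_j}}\leq\frac{m^2n(n-1)}2W\leq\frac{11}{10}(A-m).
\end{equation}

We claim that \(\abs{c_i-c_j}>2\) for \(i\neq j\). Let \(U(x)=\sum_{l\neq i}\abs{x-c_l}^{-1}\). By minimality, \(U\geq U(c_i)\) on \(K\). Integrating against \(\mu\) gives
\begin{equation*}
U(c_i)\leq(n-1)W\leq\frac{11}{5m}<1.
\end{equation*}
Pick \(y\in\spt\Omega\) with \(\abs{c_i-y}\leq4\). Since \(\overline{B_4(y)}\subset K\) and \(U\) is positive and superharmonic, the minimum principle yields
\begin{equation*}
U(x)\geq U(c_i)\min\Bigl\{1,\frac4{\abs{x-y}}\Bigr\},\qquad x\in\R^3.
\end{equation*}
Hence the mean of \(U\) over \(\partial B_4(c_i)\) is at least \(4\varphi(\abs{c_i-y})U(c_i)\geq\frac34U(c_i)\). The mean of \(\abs{x-c_j}^{-1}\) over this sphere is at most \(\frac14\). As \(U(x)-\abs{x-c_j}^{-1}\) is also superharmonic,
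\begin{equation*}
U(c_i)-\frac1{\abs{c_i-c_j}}\geq\frac34U(c_i)-\frac14.
\end{equation*}
Thus \(\abs{c_i-c_j}^{-1}\leq(1+U(c_i))/4<1/2\), as claimed.

A ball of volume \(m\leq4\) has radius less than \(1\). The balls of volume \(m\) centered at \(c_1,\dots,c_n\) are therefore disjoint and contained in \(N_5(\Omega)\). By Newton's theorem and \eqref{eq:Fekete}, their union has energy at most \(A\,e(m)+\frac{11}{10}(A-m)\).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
Two more lemmas are needed. We state them here, deduce the theorem, and prove them in Subsections~\ref{sub:numbers} and~\ref{sub:local}.

\begin{lemma}\label{lem:numbers}
We have
\begin{align}
e(A/2)+\frac A{40}&<\ell(A)&&\text{for }4\leq A\leq12,\label{eq:num1}\\
e(m)+\frac{11}{10}\Bigl(1-\frac mA\Bigr)&<\ell(A)&&\text{for }A\geq12,\ 3\leq m\leq4.\label{eq:num2}
\end{align}
Moreover, \(e(8/3)<5.37\).
\end{lemma}

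\begin{lemma}\label{lem:local}
If \(\Omega\) satisfies \textup{(c)}, then \(\Omega\subset B_{r/240}(x_0)\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Case} (a). If \(A\leq8\), every set of volume \(A\) is a competitor, and the assertion is \cite[Theorem~1.1]{CG}.

If \(8<A\leq16\), the smaller part of any planar cut has volume at most \(8\). Since \(\Omega\) is bounded, we may translate this part to infinity and obtain \(g_{\nu,t}(\Omega)\geq0\). This contradicts Proposition~\ref{prop:FKN}.

If \(A>16\), Lemmas~\ref{lem:slab} and~\ref{lem:numbers} give \(2P(\Omega)+5D(\Omega)\leq35.8A-\frac{14}3P(\Omega)\). By \eqref{eq:cubic},
\begin{equation*}
\bigl(2P(\Omega)+5D(\Omega)\bigr)^2P(\Omega)\leq\frac{2}{63}(35.8A)^3<1457A^3.
\end{equation*}
By \eqref{eq:CG}, the left-hand side is at least \(576\pi A^2(A-2)\geq504\pi A^3>1583A^3\), a contradiction.

\emph{Case} (b). For \(4\leq A\leq12\), Lemma~\ref{lem:two} and \eqref{eq:num1} contradict \eqref{eq:lower}. For \(A\geq12\), so do Lemma~\ref{lem:Fekete} and \eqref{eq:num2}. Hence \(A<4\). A ball of volume \(A\) centered at a point of \(\spt\Omega\) is then a competitor, and Lemma~\ref{lem:lower} shows that \(\Omega\) is a ball. Since
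\begin{equation*}
e(A)-e(A/2)=\frac{\kappa(1-2^{-2/3})}{5A^{1/3}}(A-A_c),
\end{equation*}
another application of Lemma~\ref{lem:two} yields
\begin{equation}\label{eq:precise}
A\leq A_c+\frac{\gamma A^{4/3}}{r},\qquad\gamma=\frac5{8\kappa(1-2^{-2/3})}.
\end{equation}
As \(4^{4/3}\gamma<2.22\), this proves \eqref{eq:main}.

\emph{Case} (c). By Lemma~\ref{lem:local}, \(N_{r'}(\Omega)\subset\overline{B_r(x_0)}\) for \(r'=239r/240\). Thus \(\Omega\) satisfies (b) with radius \(r'\). It is therefore a ball, and \(A-A_c<2.22/r'<9/(4r)\).
\end{proof}

\begin{remark}\label{rem:sharp}
By \cite{CG}, balls with \(A\leq A_c\) are global minimizers, so case (a) is an equivalence. Concerning case (b), Deng and Luo \cite[Section~5]{DLfrac} obtain the inequality
\begin{equation*}
\frac{P(F)}{4\pi}-1\geq\frac{2^{1/3}-1}{1-2^{-2/3}-5/(12L)}\Bigl(1-\frac{D(F)}{D(B_1)}\Bigr)
\end{equation*}
for \(\abs F=\abs{B_1}\) and \(\operatorname{diam}F\leq L\), where \(L\geq6\). After scaling, it shows that a ball of volume \(A\leq4\) satisfies (b) whenever \(A\leq A_c+\gamma A^{4/3}/(r+1)\). In view of \eqref{eq:precise}, the supremum of the volumes that can occur in case (b) is
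\begin{equation*}
A_c+\frac{\gamma A_c^{4/3}}{r}+O(r^{-2}),\qquad\gamma A_c^{4/3}\approx1.86.
\end{equation*}
This remark is not used in any proof.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:numbers}}\label{sub:numbers}
At rational arguments, \(e^3\) and \(\ell^3\) are rational multiples of \(\pi\). Taking cubes, one checks that
\begin{gather*}
e(2)<5.38,\quad e(5/2)<5.35,\quad e(3)<5.37,\quad e(4)<5.49,\quad e(6)<5.86,\\
\ell(4)>5.48,\quad\ell(5)>5.6,\quad\ell(6)>5.8,\quad\ell(12)>6.25,\quad\ell(\infty)>6.64,
\end{gather*}
where \(\ell(\infty)=\lim_{A\to\infty}\ell(A)\). In particular \(e(8/3)\leq e(3)<5.37\).

The function \(f(A)=e(A/2)+A/40\) is convex on \([4,12]\), and
\begin{equation*}
f(4)<5.48,\quad f(5)<5.48,\quad f(6)<5.52,\quad f(12)<6.16.
\end{equation*}
Since \(\ell\) is increasing on \([4,\infty)\), we get \(f<5.48<\ell\) on \([4,5]\) and \(f<5.52<\ell\) on \([5,6]\). For \(A\geq6\), the function \(\ell(A)=\ell(\infty)(1-2/A)^{1/3}\) is concave. So \(f<\ell\) on \([6,12]\) follows from the values at the endpoints. This proves \eqref{eq:num1}.

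In \eqref{eq:num2}, the right-hand side is concave in \(1/A\in[0,1/12]\). The left-hand side is affine in \(1/A\) and convex in \(m\). It therefore suffices to consider \(A\in\{12,\infty\}\) and \(m\in\{3,4\}\). For \(A=12\) the left-hand side is less than \(6.23\), and for \(A=\infty\) it is less than \(6.59\). \qed

\subsection{Proof of Lemma~\ref{lem:local}}\label{sub:local}
We may assume that \(x_0=0\) and \(\Omega\subset\{x_3\leq0\}\). Write \(B_\rho=B_\rho(0)\) and
\begin{equation*}
\Omega_\rho=\Omega\cap B_\rho,\qquad M(\rho)=\abs{\Omega_\rho}>0,\qquad \zeta=(0,0,r/2).
\end{equation*}
The function \(M\) is locally Lipschitz. For a.e.\ \(\rho\), cutting along \(\partial B_\rho\) increases the total perimeter by \(2M'(\rho)\). The inequalities involving \(M'\) below are understood for such radii. Since \(0\) is outermost, translation by \(\zeta\) moves nearby points away from all of \(\Omega\):
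\begin{equation}\label{eq:away}
\abs{x+\zeta-z}^2-\abs{x-z}^2=r(x_3-z_3)+\frac{r^2}4>0
\qquad\text{if }\abs x\leq\frac r8,\ z_3\leq0.
\end{equation}

\medskip\noindent\emph{Step 1: Elimination of the outside field.}
We claim that
\begin{equation}\label{eq:eject}
\cE(\Omega_\rho)\leq\cE(F)+2M'(\rho)\qquad\text{if }\rho\leq\frac r8,\ F\subset B_{r/3},\ \abs F=M(\rho).
\end{equation}
Let \(G=\Omega\setminus B_\rho\), let \(x\) minimize \(v_G\) on \(\overline{B_\rho}\), and put \(y=x+\zeta\). Then \(v_G(y)\leq v_G(x)\) by \eqref{eq:away}. The ball \(\overline{B_{r/3}(y)}\) lies in \(B_r\cap\{x_3>0\}\), where \(v_G\) is harmonic. By the mean value property, the average of \(\int_{y+QF}v_G\) over \(Q\in SO(3)\) equals \(M(\rho)v_G(y)\). For some rotation \(Q\) we thus have
\begin{equation*}
\int_{y+QF}v_G\leq M(\rho)v_G(x)\leq\int_{\Omega_\rho}v_G.
\end{equation*}
The set \(G\cup(y+QF)\) belongs to class (c). Hence
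\begin{equation*}
\cE(G)+\cE(\Omega_\rho)+\int_{\Omega_\rho}v_G-2M'(\rho)=\cE(\Omega)\leq\cE(G)+\cE(F)+\int_{\Omega_\rho}v_G,
\end{equation*}
which is \eqref{eq:eject}.

\medskip\noindent\emph{Step 2: A bound on the local volume.}
We claim that
\begin{equation}\label{eq:twenty}
M(r/240)<20.
\end{equation}
For \(\rho\leq r/24\), cut \(\Omega_\rho\) along \(\{x\cdot\nu=t\}\) and translate the two halves by \(\pm r\nu/6\). The resulting set lies in \(B_{r/3}\). Its two parts have distance at least \(r/3\), so their interaction is at most \(3M(\rho)^2/(4r)\). By \eqref{eq:eject},
\begin{equation*}
0\leq g_{\nu,t}(\Omega_\rho)+\frac{3M(\rho)^2}{4r}+2M'(\rho).
\end{equation*}
We integrate over \(t\in(-\rho,\rho)\), outside of which \(g_{\nu,t}(\Omega_\rho)\) vanishes, and average over \(\nu\). Proposition~\ref{prop:FKN} and \(3\rho/(2r)\leq1/16\) give
\begin{equation*}
\frac3{16}M(\rho)^2\leq2M(\rho)+4\rho M'(\rho).
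\end{equation*}
If \eqref{eq:twenty} fails, then \(2M\leq M^2/10\) on \([r/240,r/24]\), and so \(M'/M^2\geq7/(320\rho)\) there. Integration yields the contradiction
\begin{equation*}
\frac1{20}\geq\frac1{M(r/240)}\geq\frac{7\log10}{320}>\frac1{20}.
\end{equation*}

\medskip\noindent\emph{Step 3: An annulus of small volume.}
Define \(\rho_0=1\) and \(\rho_{j+1}=\rho_j+2M(\rho_j)^{1/3}\). Suppose that \(\rho_j\leq r/240\) and that \(M(\rho_{i+1})>1.001\,M(\rho_i)\) for all \(i<j\). Then \eqref{eq:twenty} implies
\begin{equation*}
\rho_{j+1}\leq1+2\cdot20^{1/3}\sum_{i=0}^\infty1.001^{-i/3}<17000<\frac r{240}.
\end{equation*}
By \eqref{eq:twenty} and \(M(1)>0\), this geometric growth of \(M\) cannot continue forever. Hence there is \(\rho\geq1\) such that, with \(u=M(\rho)^{1/3}\),
\begin{equation}\label{eq:window}
\rho+2u\leq\frac r{240},\qquad M(\rho+2u)-M(\rho)\leq\frac{u^3}{1000}.
\end{equation}

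\medskip\noindent\emph{Step 4: An empty annulus.}
We use a two-sided version of the truncation argument behind the usual density estimates; compare \cite{KM,LO}. Put \(s=\rho+u\), and for \(0<h\leq u\) let
\begin{equation*}
m(h)=M(s+h)-M(s-h),\qquad\xi=\frac{m(h)}{M(s-h)}\leq\frac1{1000}.
\end{equation*}
Of the two sets \(\Omega_{s-h}\) and the centered ball of the same volume, let \(F_0\) be one with the smaller energy. By \eqref{eq:twenty}, \(\cE(F_0)\leq5\beta(M(s-h))\). The set \(F=(1+\xi)^{1/3}F_0\) has volume \(M(s+h)\) and lies in \(B_{r/3}\). Since \((1+\xi)^{5/3}\leq1+1.67\xi\) and \(\xi\beta(M(s-h))=\xi^{1/3}\beta(m(h))\), we have
\begin{equation*}
\cE(F)\leq(1+\xi)^{5/3}\cE(F_0)\leq\cE(\Omega_{s-h})+0.835\,\beta(m(h)).
\end{equation*}
On the other hand, the isoperimetric inequality for \(\Omega_{s+h}\setminus\Omega_{s-h}\) gives
\begin{equation*}
\cE(\Omega_{s+h})\geq\cE(\Omega_{s-h})+\beta(m(h))-2M'(s-h).
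\end{equation*}
Inserting both estimates into \eqref{eq:eject} at radius \(s+h\), we obtain for a.e.\ \(h\in(0,u)\)
\begin{equation*}
m'(h)=M'(s+h)+M'(s-h)\geq\frac{0.165\,\kappa}{2}\,m(h)^{2/3}\geq\frac13m(h)^{2/3}.
\end{equation*}
If \(m\) were positive on \((0,u]\), this would give \(m(u)^{1/3}\geq u/9\), contradicting \eqref{eq:window}. Hence \(m(h)=0\) for some \(h>0\).

\medskip\noindent\emph{Step 5: Conclusion.}
By Step~4, the sets \(\Omega_s\) and \(G=\Omega\setminus B_s\) are separated by an annulus in which \(\Omega\) has no volume. The set \(G\cup(\Omega_s+\zeta)\) belongs to class (c) and has the same perimeter as \(\Omega\). If \(\abs G>0\), its Coulomb energy is strictly smaller by \eqref{eq:away}, which is impossible. Therefore \(\Omega\subset B_s\subset B_{r/240}\). \qed

\end{document}
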